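\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\AC}{\mathcal{AC}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{introbound}{Theorem \ref{thm:bound}}
\newtheorem*{intronormal}{Theorem \ref{thm:normal}}
\numberwithin{equation}{section}

\title[Translation lengths and normal generation of monodromies]
{A short proof of the translation length bound for fibered 3-manifolds,
and normal generation of monodromies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact hyperbolic 3-manifold which fibers over the circle.
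Baik, Kin, Shin and Wu proved that for every fiber $S$ in a fibered cone
of $M$, the asymptotic translation length of the monodromy on the curve
complex is at most $C/|\chi(S)|$. We give a short proof which uses
neither flows nor sums of surfaces. It rests on one Euler characteristic
count, which simplifies and strengthens a coloring argument of Ichihara,
Kobayashi and Rieck. If $M$ is triangulated with $t$ tetrahedra, then
$C=24t$ works for all fibers with $|\chi(S)|>6t$. When $M$ is closed,
the same count shows that every monodromy of genus greater than $4t$
normally generates the mapping class group. This proves a conjecture of
Baik, Kin, Shin and Wu, which they had established for 2-dimensional
slices of the cone.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a compact hyperbolic 3-manifold, possibly with boundary, which
fibers over the circle. All 3-manifolds and fibers in this paper are
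connected and oriented. By Thurston \cite{Thu86}, the fibrations of $M$
correspond to the primitive integral classes in the open cones
$\mathscr{C}_F\subset H^1(M;\R)$ over certain faces $F$ of the Thurston
norm ball, the \emph{fibered faces}. We write such a class as $(S,\psi)$,
where $S$ is the fiber and $\psi$ is the pseudo-Anosov monodromy. Its
norm is $|\chi(S)|$. Since a norm ball contains finitely many lattice
points,
\begin{equation}\label{eq:finite}
\text{for each $N$, only finitely many classes $(S,\psi)$ of $M$ have
$|\chi(S)|\le N$.}
\end{equation}

An isometry $f$ of a metric space $X$ has \emph{asymptotic translation
length}
\[
\ell_X(f)=\lim_{k\to\infty}\frac{d_X(x,f^k(x))}{k}.
\]
The limit does not depend on $x$, and the triangle inequality gives
\begin{equation}\label{eq:power}
\ell_X(f)\le \frac{d_X(x,f^n(x))}{n}\qquad(x\in X,\ n\ge1).
\end{equation}
We write $\ell_\CC$ when $X$ is the curve complex $\CC(S)$.

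Upper bounds for $\ell_\CC(\psi)$ away from the boundary of a fibered
face were found in \cite{KS19,BSW18}. The main subject of this paper is
the following theorem of Baik, Kin, Shin and Wu, which covers the whole
cone.

\begin{thm}[{\cite[Theorem 3.1]{BKSW}}]\label{thm:BKSW}
For each fibered face $F$ of $M$ there is a constant $C$ such that
$\ell_\CC(\psi)\le C/|\chi(S)|$ for all primitive integral classes
$(S,\psi)\in\mathscr{C}_F$.
\end{thm}

Their examples in the magic manifold show that this rate is optimal
\cite[Section 4]{BKSW}; we do not revisit those examples. To prove the
theorem, they use generators for the monoid of integral points in the
closed cone to write a class as $\alpha+n\beta$ with $n$ large. They make
representatives of $\alpha$ and $\beta$ transverse to a dynamic blow up
of the suspension flow, by Fried's theory and the transverse surface
theorems of Mosher and Landry. The fiber is then built by cut and paste.

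We work instead with one fiber at a time, in normal position with
respect to an arbitrary triangulation. The constant we obtain is explicit
and does not depend on the face.

\begin{introbound}
Suppose that $M$ has a triangulation with $t$ tetrahedra. If $(S,\psi)$
is a fibration of $M$ with $|\chi(S)|>6t$, then
\[
\ell_\CC(\psi)\le\frac{24\,t}{|\chi(S)|}.
\]
\end{introbound}

Theorem \ref{thm:BKSW} follows at once: by \eqref{eq:finite} only
finitely many classes are left out, and we enlarge the constant to cover
them.

The same method applies to normal generation. A mapping class
\emph{normally generates} $\Mod(S)$ if it lies in no proper normal
subgroup. The following conjecture goes back to a question of Margalit.

\begin{conj}[{\cite[Conjecture 1.3]{BKSW}}]\label{conj}
If $M$ is closed, then in each fibered cone only finitely many primitive
integral classes $(S,\psi)$ have a monodromy which fails to normally
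generate $\Mod(S)$.
\end{conj}

In \cite[Theorem 3.4]{BKSW} this is proved for the classes in a
2-dimensional rational subspace of $H^1(M;\R)$. Besides the cut and paste
construction, that proof uses the concavity of the reciprocal of entropy
on the cone, and the theorem of Lanier and Margalit \cite{LM22} that a
stretch factor below $\sqrt2$ forces normal generation. We need none of
these, and we obtain the whole conjecture. We are not aware of an earlier
proof of it.

\begin{intronormal}
Suppose that $M$ is closed and has a triangulation with $t$ tetrahedra.
If $(S,\psi)$ is a fibration of $M$ whose fiber has genus $g>4t$, then
$\psi$ normally generates $\Mod(S)$. Hence Conjecture \ref{conj} holds.
\end{intronormal}

Normal surfaces have been applied to monodromies before. For closed $M$,
Schleimer \cite[Theorem 4.4]{Sch03} sketches a proof that $\psi^n$ moves
some essential curve off itself whenever $1\le n\le c(M)|\chi(S)|$. This
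already implies the closed case of Theorem \ref{thm:BKSW}. His argument
writes a least weight fiber as a sum of fundamental surfaces and relies
on the work of Jaco and Oertel.

The closest work to ours is that of Ichihara, Kobayashi and Rieck
\cite[Corollary 2]{IKR15}. They show that if $M$ is closed and
$g\ge38t$, then $\psi$ moves some essential curve off itself. We take two
ideas from them. One is to color parallel pieces of a normal surface
alternately, which they trace to earlier work of Kobayashi and Rieck. The
other is to push a pair of pants of one color to the next sheet. They
find such a pair of pants by coloring all faces of a cell decomposition
with three colors and passing through a sequence of five subsurfaces. We
color only the vertices. The search then reduces to the remark that every
triangle has two corners of the same color, and it produces all but $6t$
of the pairs of pants in a pants decomposition
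(Proposition \ref{prop:key}). Theorem \ref{thm:bound} follows by applying
this to cyclic covers of $M$ and their doubles. The large number of pairs
of pants is what gives Theorem \ref{thm:normal}.

\section{Displaced pairs of pants in a fiber}\label{sec:pants}

A \emph{triangulation} of a 3-manifold is a decomposition into
tetrahedra glued along faces; it need not be simplicial. We use the word
in the same sense for surfaces. A closed embedded surface is
\emph{normal} if it meets each tetrahedron in disjoint triangles and
quadrilaterals, the \emph{normal disks}. In one tetrahedron these form at
most four parallel families of triangles and one parallel family of
quadrilaterals. Two consecutive disks of a family cobound a prism whose
interior misses the surface.

The only result we need about normal surfaces is Haken's lemma: \emph{in
a closed irreducible triangulated 3-manifold, every closed incompressible
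surface of positive genus is isotopic to a normal surface} (\cite{Hak68};
see \cite[Lemma 3.1]{Sch03}). It applies to any closed fiber of genus at
least 2.

For standard facts about curves on surfaces we refer to \cite{FM12}. We
write $i(\cdot,\cdot)$ for geometric intersection number. A pair of pants
in a closed surface is \emph{essential} if none of its boundary curves
bounds a disk in the surface. Here is the key proposition. Note that
$\psi$ need not be pseudo-Anosov.

\begin{prop}\label{prop:key}
Let $S$ be a closed surface of genus at least $2$, and let
$\psi\in\Mod(S)$. Suppose that the mapping torus of $\psi$ has a
triangulation $\mathcal{T}$ with $t$ tetrahedra. Then $S$ contains at
least $|\chi(S)|-6t$ disjoint essential pairs of pants, each of whose
boundary curves $c$ satisfies $i(c,\psi(c))=0$.
\end{prop}

The pairs of pants come from the following count.

\begin{lem}\label{lem:count}
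Let $S$ be a closed surface of genus at least $2$. Let $X\subset S$ be a
finite graph with at most $k$ vertices of valence three and none of
higher valence. Then $S\setminus X$ contains at least $|\chi(S)|-k/2$
disjoint essential pairs of pants.
\end{lem}

\begin{proof}
We induct on the number of components of $X$. Suppose first that some
closed disk $D\subset S$ meets $X$ while $\partial D$ does not. By
induction there are enough pairs of pants in the complement of
$X\setminus D$. An isotopy supported near $D$ moves their spines off $D$,
and thin neighborhoods of the new spines are as required.

Suppose that there is no such disk, as is the case when $X$ is empty. Let
$Y$ be the complement of an open regular neighborhood of $X$. If a curve
of $\partial Y$ bounds a disk in $S$, then this disk misses $X$, so it is
a component of $Y$. Hence each component $Y_0$ of $Y$ with $\chi(Y_0)<0$
has essential boundary, and contains $|\chi(Y_0)|$ disjoint essential
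pairs of pants. Their total number is at least
\[
-\chi(Y)=|\chi(S)|+\chi(X)
=|\chi(S)|+\sum_{v}\Bigl(1-\frac{\val(v)}2\Bigr)
\ge|\chi(S)|-\frac k2,
\]
where $v$ runs over the vertices of $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write the mapping torus as
\[
M_\psi=(S\times\R)\,/\,(x,s+1)\sim(\psi(x),s).
\]
Identify $S$ with the image of $S\times\{0\}$, and call the side of
increasing $s$ positive. By Haken's lemma we may assume that $S$ is
normal.

\medskip\noindent
\textbf{Step 1.} \emph{Finding the pairs of pants.}
Triangulate $S$ by cutting each normal quadrilateral along a diagonal,
using parallel diagonals within each family. Call a triangle \emph{outer}
if it lies in the first or last disk of a family, and \emph{inner}
otherwise. A tetrahedron contains at most $4\cdot2+2\cdot2=12$ outer
triangles.

The vertices of $S$ lie on the edges of $\mathcal{T}$. Along each edge of
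$\mathcal{T}$, color them black and white alternately. Call an edge of
$S$ \emph{good} if it is a side of an inner triangle and its two ends
have the same color. Among three corners two have the same color, so
\emph{every inner triangle has a good side}.

Let $X\subset S$ be the graph with a vertex at the center of each
triangle, and an edge dual to each edge of $S$ that is not good. Only
outer triangles can give vertices of valence three. By
Lemma \ref{lem:count} with $k=12t$, there are at least $|\chi(S)|-6t$
disjoint essential pairs of pants in $S\setminus X$.

Let $P$ be one of them, and let $U$ be the component of $S\setminus X$
containing $P$. Triangle by triangle, $S\setminus X$ deformation retracts
onto the graph formed by the vertices of $S$ and the good edges. So $U$
deformation retracts onto a component $K$ of this graph. As $P$ is
essential, $K$ is not a point, so it is a union of good edges. All
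vertices of $K$ have the same color, say black. Every edge of $S$ which
meets $U$ has an end in $K$, so $U$ misses all edges with two white ends.

\medskip\noindent
\textbf{Step 2.} \emph{Pushing to the next sheet.}
Each edge $e$ of $K$ lies in a normal disk which has a parallel neighbor
on its positive side. Push $e$ across the prism between the two disks, to
the corresponding edge of the neighbor. An end $v$ of $e$ travels along
an edge of $\mathcal{T}$, in the positive direction, to the next vertex
of $S$. This path depends only on $v$, and it ends at a white vertex. So
the pushes fit together into a homotopy $h_u\colon K\to M_\psi$,
$0\le u\le1$, with the following properties. The map $h_0$ is the
inclusion, $h_u(K)$ misses $S$ for $0<u<1$, and
$h_1(K)\subset S\setminus U$.

Lift the homotopy to $S\times\R$, starting from $K\times\{0\}$. For
$0<u<1$ the lift stays in $S\times(0,1)$. Since $K$ is connected, the
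lift ends in a single level $S\times\{j\}$, where $j\in\{0,1\}$.
Projecting to the first factor shows that $h_1$ is homotopic in $S$ to
$\psi^j|_K$. Therefore, for every loop $\gamma$ in $P$,
\begin{equation}\label{eq:off}
\text{$\psi^j(\gamma)$ is freely homotopic in $S$ to a loop disjoint
from $P$.}
\end{equation}

Take $\gamma$ to be a figure eight in $P$ whose geodesic representative,
in a hyperbolic metric on $S$, crosses itself. Any two loops freely
homotopic to $\gamma$ intersect, because they have lifts to
$\mathbb{H}^2$ with linked endpoints. So \eqref{eq:off} rules out $j=0$.
Thus $j=1$, and \eqref{eq:off} gives $i(c,\psi(c))=0$ for each boundary
curve $c$ of $P$.
\end{proof}

\section{Applications of displaced pairs of pants}\label{sec:app}

\subsection{Asymptotic translation lengths of monodromies}

In this subsection $M$ is a compact hyperbolic fibered 3-manifold,
possibly with boundary.

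\begin{thm}\label{thm:bound}
Suppose that $M$ has a triangulation with $t$ tetrahedra. If $(S,\psi)$
is a fibration of $M$ with $|\chi(S)|>6t$, then
\[
\ell_\CC(\psi)\le\frac{24\,t}{|\chi(S)|}.
\]
\end{thm}

When $S$ has boundary we also use the arc and curve complex $\AC(S)$. For
the surfaces in question, replacing arcs by boundary curves of their
neighborhoods shows that $d_\CC(x,y)\le2\,d_\AC(x,y)$ for all curves
$x,y$ \cite[Lemma 2.2]{MM00}. Hence $\ell_\CC\le2\,\ell_\AC$.

\begin{proof}
Let $n\ge1$ be the largest integer with $6nt<|\chi(S)|$. Then
$|\chi(S)|\le6(n+1)t\le12nt$, so it suffices to show that
$\ell_\CC(\psi)\le2/n$. The mapping torus $M_n$ of $\psi^n$ is an
$n$-fold cover of $M$, so it has a triangulation with $nt$ tetrahedra.

If $M$ is closed, Proposition \ref{prop:key} applied to $\psi^n$ gives an
essential curve $c$ with $d_\CC(c,\psi^n(c))\le1$. Then
$\ell_\CC(\psi)\le1/n$ by \eqref{eq:power}.

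If $M$ has boundary, double $M_n$ along its boundary. The result has
$2nt$ tetrahedra, and it is the mapping torus of the double
$f\colon DS\to DS$ of $\psi^n$. Since $|\chi(DS)|=2|\chi(S)|>6\cdot2nt$,
Proposition \ref{prop:key} applied to $f$ gives at least one pair of
pants. Its boundary curves are not all isotopic into $\partial S$, for
otherwise $S$ would itself be a pair of pants. So there is an essential
simple closed curve $c\subset DS$, not isotopic into $\partial S$, with
$i(c,f(c))=0$.

Give $DS$ the double of a hyperbolic metric on $S$ with geodesic
boundary, and take $c$ to be geodesic. The reflection of $DS$ commutes
with $f$, so we may assume that $c$ meets the interior of $S$. A
component $a$ of $c\cap S$ is then a vertex of $\AC(S)$. Let $c'$ be the
geodesic isotopic to $f(c)$. Both $f(c)$ and $c'$ meet $\partial S$
minimally, so $\psi^n(a)$ is isotopic in $S$ to a component of
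$c'\cap S$. As $c$ and $c'$ are equal or disjoint, we get
$d_\AC(a,\psi^n(a))\le1$. By \eqref{eq:power},
$\ell_\CC(\psi)\le2\,\ell_\AC(\psi)\le2/n$.
\end{proof}

Together with \eqref{eq:finite}, this completes the proof of
Theorem \ref{thm:BKSW}.

\subsection{Normal generation by monodromies}

Now let $M$ be a closed hyperbolic fibered 3-manifold.

\begin{thm}\label{thm:normal}
Suppose that $M$ is closed and has a triangulation with $t$ tetrahedra.
If $(S,\psi)$ is a fibration of $M$ whose fiber has genus $g>4t$, then
$\psi$ normally generates $\Mod(S)$. Hence Conjecture \ref{conj} holds.
\end{thm}

We use two elementary cases of the well-suited curve criterion of Lanier
and Margalit \cite[Lemmas 2.3 and 2.4]{LM22}, who attribute the first to
Harvey and Korkmaz. We include a proof of the form we need.

\begin{lem}\label{lem:criterion}
Let $S$ be closed of genus $g\ge3$, and suppose that $f\in\Mod(S)$ does
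not normally generate. Let $c$ be an essential simple closed curve such
that $i(c,f(c))=0$ and $f(c)$ is not isotopic to $c$. Then $c$ is
nonseparating, and $[f(c)]=[c]$ in $H_1(S;\Z/2)$.
\end{lem}

\begin{proof}
We claim that there is no curve $a$ such that $a$ and $f(a)$ are disjoint
and their union does not separate $S$. Otherwise, choose a curve $d$
which crosses $a$ once and misses $f(a)$. Let $Q$ be the quotient of
$\Mod(S)$ by the normal closure of $f$. In $Q$ the Dehn twist $T_a$
equals $T_{f(a)}$, so it commutes with $T_d$. The braid relation
$T_aT_dT_a=T_dT_aT_d$ then gives $T_a=T_d$ in $Q$. By change of
coordinates, the twists about any two curves which cross once agree in
$Q$. So all the Humphries generators agree in $Q$, and $Q$ is cyclic.
Since $\Mod(S)$ is perfect for $g\ge3$ \cite[Theorem 5.2]{FM12}, $Q$ is
trivial. This contradiction proves the claim.

Represent $f$ so that $c$ and $f(c)$ are disjoint. Suppose that $c$
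separates, and let $Y$ be a side of $c$ of genus at most $g/2$. The
curves $c$ and $f(c)$ cut $S$ into three pieces, and the middle piece has
positive genus. If exactly one of $Y$ and $f(Y)$ contained it, their
genera would differ. If both did, their genera would add up to more than
$g$. So $Y$ and $f(Y)$ are disjoint, and a nonseparating curve
$a\subset Y$ contradicts the claim.

Thus $c$ and $f(c)$ are nonseparating. By the claim their union
separates, so they are homologous modulo 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Suppose that $\psi$ does not normally generate.
Proposition \ref{prop:key} gives $m\ge2g-2-6t>0$ disjoint pairs of pants
in $S$. As $\psi$ is pseudo-Anosov, it fixes no essential curve. By
Lemma \ref{lem:criterion}, the $3m$ boundary curves are nonseparating,
and their span $V\subset H_1(S;\Z/2)$ is fixed pointwise by $\psi_*$.

Let $G$ be the connected graph dual to these curves, with an edge for
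each curve and a vertex for each complementary region. The linear
relations among the classes of the curves are generated by the boundaries
of the regions, so $\dim V=1-\chi(G)$. No vertex of $G$ has valence one,
because no curve separates, and at least $m$ vertices have valence three.
Hence
\[
\dim V=1+\sum_v\Bigl(\frac{\val(v)}2-1\Bigr)\ge1+\frac m2\ge g-3t.
\]

On the other hand, $H_1(M;\Z/2)\cong\Z/2\oplus\coker(\psi_*-1)$ has
dimension at least $1+\dim V$. This group is generated by loops in the
dual graph of the triangulation. That graph has $t$ vertices and $2t$
edges, so the dimension is at most $t+1$. Therefore
$g-3t\le\dim V\le t$, contrary to $g>4t$.

Finally, by \eqref{eq:finite} only finitely many fibrations of $M$ have
genus at most $4t$. This proves Conjecture \ref{conj}.
\end{proof}

\end{document}
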